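# A short real-variable proof of the asymptotics of weighted Gouyou-Beauchamps walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Courtiel, Melczer, Mishna and Raschel found the asymptotics of centrally weighted Gouyou-Beauchamps walks using analytic combinatorics in several variables and computer algebra. We give an elementary proof of their theorem for all weights and starting points, with the explicit constants and the relative error $O(1/n)$. It uses the reflection principle, geometric series, Hoeffding's inequality and the leading term of Laplace's method. Every constant is computed by hand.

## 1. The theorem

Fix $a,b>0$. Give the steps $(1,0),(-1,0),(-1,1),(1,-1)$ the weights $a,\ 1/a,\ b/a,\ a/b$. The weight of a walk is the product of the weights of its steps. Let $Z_n$ be the total weight of the $n$-step walks that start at $(i,j)\in\mathbb Z_{\ge0}^2$ and stay in $\mathbb Z_{\ge0}^2$. Put

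$$u=i+j+2,\quad v=j+1,\quad s=u-v,\quad t=u+v,\quad h=uvst,\quad \varepsilon=(-1)^{n+i},$$

$$\mu(a)=(1-ab)^2+b(1-a)^2,\qquad [m]_x=x^m-x^{-m},$$

$$H_0=[u]_a[v]_{b/a}-[v]_a[u]_{b/a},\qquad H_1=v[u]_a-u[v]_a,\qquad H_2=s[t]_{\sqrt b}-t[s]_{\sqrt b}.$$

**Theorem** ([1, Theorem 1]). *For fixed $a,b,i,j$, as $n\to\infty$,*

$$Z_n=a^{-i}b^{-j}\,\Gamma\,\rho^n n^{-\alpha}\bigl(1+O(1/n)\bigr),$$

*where $\rho$, $\alpha$ and $\Gamma>0$ are as follows.*

| Class | Condition | $\rho$ | $\alpha$ | $\Gamma$ |
|---|---|---|---|---|
| balanced | $a=b=1$ | $4$ | $2$ | $\frac{4h}{3\pi}$ |
| transitional | $a=1,\ b<1$ | $4$ | $3$ | $\frac{16h}{3\pi(1-b)^2}$ |
| transitional | $a<1,\ b=1$ | $4$ | $3$ | $\frac{8h}{3\pi}\left(\frac1{(1-a)^2}+\frac{\varepsilon}{(1+a)^2}\right)$ |
| reluctant | $a<1,\ b<1$ | $4$ | $5$ | $\frac{64h}{\pi(1-b)^4}\left(\frac{\mu(a)}{(1-a)^4}+\frac{\varepsilon\mu(-a)}{(1+a)^4}\right)$ |
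| free | $\sqrt b<a<b$ | $\frac{(1+b)(a^2+b)}{ab}$ | $0$ | $\frac{H_0}{ab}$ |
| axial | $a=b>1$ | $\frac{(1+a)^2}{a}$ | $\frac12$ | $\frac{(1+a)H_1}{\sqrt\pi\,a^{5/2}}$ |
| directed | $a>1,\ a>b$ | $\frac{(1+a)^2}{a}$ | $\frac32$ | $\frac{(1+a)^3H_1}{2\sqrt\pi\,a^{3/2}(a-b)^2}$ |
| axial | $b=a^2>1$ | $\frac{2(1+b)}{\sqrt b}$ | $\frac12$ | $\sqrt{\frac2\pi}\,\frac{H_2}{a^3}$ |
| directed | $b>1,\ \sqrt b>a$ | $\frac{2(1+b)}{\sqrt b}$ | $\frac32$ | $\sqrt{\frac2{\pi b}}\,H_2\left(\frac1{(\sqrt b-a)^2}+\frac{\varepsilon}{(\sqrt b+a)^2}\right)$ |

The factor $a^{-i}b^{-j}\Gamma$ is the product $\kappa V^{[n]}(i,j)$ of [1]. The appendix matches the two notations.

### Previous work

The only proof of the whole theorem that we know is that of [1], also presented in [2, Chapter 11]. It uses the kernel method to write the generating function as the diagonal of a rational function in three variables. It then divides the singular variety into seven strata, finds the minimal, critical and contributing points, and takes residues. Because the amplitudes vanish at the saddle points, it needs higher-order terms of Hörmander's stationary phase expansion, which are computed in Maple. Later work on related weighted models [3, 4] follows the same method.

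Individual regimes are covered by more general results: the balanced case by Denisov and Wachtel [5] and Feierl [6], the reluctant case by Duraj [7], and the axial cases by Nguyen and Wachtel [8]. Garbit and Raschel determined $\rho$ for general walks [9] and found six analogous regimes for Brownian motion [10]. These results do not give the full statement above, and we use none of them.

### What is new

The contribution is the proof, which replaces that machinery by two steps.

1. For $a,b\le1$, we write $Z_n$ as a single real integral whose density is an explicit product of bounded nonnegative factors (Proposition 3). All cancellation is already accounted for in this product. Its lowest Taylor term therefore gives both $\alpha$ and $\Gamma$ in the first four rows.
2. For $\max(a,b)>1$, we apply the reflection principle and then change the measure. At most one wall remains relevant. The last five rows then follow from one formula and one integral in a single variable.

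The starting point is arbitrary throughout, at no extra cost.

The ingredients are classical. Lemma 1 is a case of the formulas of Gessel and Zeilberger [11] and Grabiner and Magyar [12]. Identity (6) is equivalent to the known generating function of the characters of $Sp(4)$ [13, §3.3]. The change of measure is Cramér's, at the point used in [9]. The free constant is a survival probability of the kind computed in [14]. We prove all the facts of this list that we need.

## 2. Preliminaries

The map $(i,j)\mapsto w=(u,v)$ turns our walks into walks with steps $(\pm1,0),(0,\pm1)$ in the wedge

$$W=\{z\in\mathbb Z^2: z_1>z_2>0\}.$$

Let $N_n(w,z)$ count the $n$-step walks from $w$ to $z$ in $W$, and let $N_n^0(w,z)$ count those in all of $\mathbb Z^2$. In the original coordinates, a walk from $(i,j)$ to $(i',j')$ has weight $a^{i'-i}b^{j'-j}$. Hence $Z_n=a^{-i}b^{-j}G_n$, where

$$G_n=\sum_{z\in W}N_n(w,z)\,a^{z_1-z_2-1}b^{z_2-1}$$

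is a polynomial in $a$ and $b$. We must show that $\Gamma>0$ for both values of $\varepsilon$, and that

$$G_n=\rho^nn^{-\alpha}\bigl(\Gamma+O(1/n)\bigr).\tag{1}$$

Let $\mathcal G$ be the group of the eight signed permutations of the two coordinates. Put

$$X=2\cos\theta,\quad Y=2\cos\varphi,\quad S=X+Y,\quad \psi_z=\sin z_1\theta\,\sin z_2\varphi-\sin z_2\theta\,\sin z_1\varphi .$$

**Lemma 1.** *For $w,z\in W$,*

$$N_n(w,z)=\sum_{g\in\mathcal G}\det(g)\,N_n^0(gw,z)=\frac1{2\pi^2}\iint_{[-\pi,\pi]^2}S^n\,\psi_w\psi_z\,d\theta\,d\varphi.\tag{2}$$

*Proof.* Regard either of the last two expressions as a function $F_n(w)$ of $w\in\mathbb Z^2$. By antisymmetry, it vanishes on the walls $v=0$ and $u=v$.

Next, $F_{n+1}(w)$ is the sum of $F_n$ over the four neighbours of $w$. For the sum, this holds because $\mathcal G$ permutes the steps. For the integral, it follows from $X\sin k\theta=\sin(k+1)\theta+\sin(k-1)\theta$.

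Finally, $F_0(w)=\mathbf 1_{w=z}$ for $w\in W$. For the sum, this holds because $gw\in W$ only if $g=1$. For the integral, it is the orthogonality of sines.

A step leaving $W$ lands on a wall, so these three properties give $F_n(w)=N_n(w,z)$ by induction. ∎

**Lemma 2** (Laplace's method). *Let $B$ be a compact neighbourhood of $0$ in $\mathbb R^d$, and write $r=|\xi|$. Let $\lambda:B\to[0,1]$ be continuous, with $\lambda<1$ away from $0$ and $\lambda(\xi)=1-pr^2+O(r^4)$ for some $p>0$. Let $A$ be bounded and measurable, with $A=A^0+O(r^{2q+2})$ for a homogeneous polynomial $A^0$ of degree $2q$. Then*

$$\int_B\lambda^nA\,d\xi=n^{-q-d/2}\left(\int_{\mathbb R^d}e^{-pr^2}A^0\,d\xi+O(1/n)\right).$$

*Proof.* For some $\beta>0$, both $\lambda$ and $e^{-pr^2}$ are at most $e^{-\beta r^2}$ on $B$. They differ by $O(r^4)$, so their $n$th powers differ by $O(nr^4e^{-\beta nr^2})$. Thus, uniformly on $B$,

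$$\lambda^nA-e^{-npr^2}A^0=O\bigl((r^{2q+2}+nr^{2q+4})e^{-\beta nr^2}\bigr).$$

The integral of $e^{-npr^2}A^0$ outside $B$ is exponentially small. Now integrate and substitute $\xi\mapsto\xi/\sqrt n$. ∎

Finally, put $P_c(\theta)=1-2c\cos\theta+c^2$. Taking the imaginary part of a geometric series gives

$$\sum_{k\ge1}c^{k-1}\sin(\gamma+k\theta)=\frac{\sin(\gamma+\theta)-c\sin\gamma}{P_c(\theta)}\qquad(|c|<1).\tag{3}$$

Since $P_c(\theta)=(c-\cos\theta)^2+\sin^2\theta=(1-c)^2+cP_1(\theta)$, we also have

$$P_c(\theta)\ge\sin^2\theta,\qquad P_c(\theta)\ge cP_1(\theta).\tag{4}$$

## 3. The case $a,b\le1$

Let $\Delta=\psi_{(2,1)}=(X-Y)\sin\theta\sin\varphi$ and $\chi=\psi_w/\Delta$. The function $\chi$ is a polynomial in $X$ and $Y$. Indeed, $\sin k\theta/\sin\theta$ is a polynomial in $X$, and an antisymmetric polynomial in $X,Y$ is divisible by $X-Y$.

The lowest Taylor term of $\psi_w$ is $\frac h6\theta\varphi(\varphi^2-\theta^2)$, and that of $\Delta$ is $\theta\varphi(\varphi^2-\theta^2)$. Therefore, with $r^2=\theta^2+\varphi^2$,

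$$\chi=h/6+O(r^2).\tag{5}$$

**Proposition 3.** *For $0<a,b\le1$,*

$$G_n=\frac1{2\pi^2}\iint_{[-\pi,\pi]^2}S^n\,\chi\,K_a\,d\theta\,d\varphi,$$

*where*

$$K_a=M_a\cdot\frac{\sin^2\theta}{P_a(\theta)}\cdot\frac{\sin^2\varphi}{P_a(\varphi)}\cdot\frac{P_1(\theta+\varphi)}{P_b(\theta+\varphi)}\cdot\frac{P_1(\theta-\varphi)}{P_b(\theta-\varphi)},$$

$$M_a=1+b+a^2b+a^2b^2-abS=\mu(a)+ab(4-S).$$

*Proof.* Suppose first that $a,b<1$, and put $Q=P_b(\theta+\varphi)P_b(\theta-\varphi)$. We claim that

$$\sum_{k,l\ge1}a^{k-1}b^{l-1}\psi_{(k+l,\,l)}=\frac{\Delta\,M_a}{P_a(\theta)P_a(\varphi)\,Q}.\tag{6}$$

For $m,m'\in\{0,1\}$, let $T_{mm'}=\sum_{l\ge1}b^{l-1}\sin(l+m)\theta\,\sin(l+m')\varphi$. The product-to-sum formula and (3) with $\gamma=\pi/2$ give

$$T_{00}=\frac12\left(\frac{\cos(\theta-\varphi)-b}{P_b(\theta-\varphi)}-\frac{\cos(\theta+\varphi)-b}{P_b(\theta+\varphi)}\right)=\frac{(1-b^2)\sin\theta\sin\varphi}{Q}.$$

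The sine recurrence gives $XT_{00}=T_{10}+bT_{01}$ and $YT_{00}=T_{01}+bT_{10}$. Hence $T_{10}=(X-bY)\sin\theta\sin\varphi/Q$. Summing over $k$ by (3) with $\gamma=l\theta$, we get

$$\sum_{k,l\ge1}a^{k-1}b^{l-1}\sin(k+l)\theta\,\sin l\varphi=\frac{T_{10}-aT_{00}}{P_a(\theta)}=\frac{\sin\theta\sin\varphi}{Q}\cdot\frac{X-bY-a(1-b^2)}{1+a^2-aX}.$$

Subtract the same identity with $\theta$ and $\varphi$ exchanged. Over the common denominator $P_a(\theta)P_a(\varphi)$, the difference of the last fractions has numerator

$$(X-Y)\bigl((1+a^2)(1+b)-ab(X+Y)-a^2(1-b^2)\bigr)=(X-Y)M_a.$$

This proves (6).

Insert the integral from (2) into the definition of $G_n$, and sum under the integral using the uniformly convergent series (6). The stated formula follows, because

$$\psi_w\Delta=\chi\Delta^2=\chi\,\sin^2\theta\,\sin^2\varphi\;P_1(\theta+\varphi)P_1(\theta-\varphi).$$

By (4), $K_a$ stays uniformly bounded as $a$ or $b$ increases to $1$. Since $G_n$ is a polynomial, dominated convergence extends the formula to these boundary values. ∎

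**Proof of the first four rows.** The square $B=\{|\theta|+|\varphi|\le\pi\}$ and its translate by $(\pi,\pi)$ tile the torus $(\mathbb R/2\pi\mathbb Z)^2$. This translation sends $S$ to $-S$, $\chi$ to $(-1)^i\chi$, and $K_a$ to $K_{-a}$. Hence

$$G_n=4^n\bigl(I_n(a)+\varepsilon I_n(-a)\bigr),\qquad I_n(c)=\frac1{2\pi^2}\iint_B(S/4)^n\chi K_c\,d\theta\,d\varphi.\tag{7}$$

On $B$, the function $S/4=\cos\frac{\theta+\varphi}2\cos\frac{\theta-\varphi}2$ satisfies the hypothesis of Lemma 2 with $p=1/4$.

The lowest Taylor term of $K_c$ can be read off factor by factor. Both $\sin^2\theta/P_c(\theta)$ and $P_1(\theta)/P_c(\theta)$ have the form

$$\frac{\theta^2}{(1-c)^2}\bigl(1+O(\theta^2)\bigr)\quad\text{if }-1\le c<1,\qquad\qquad 1+O(\theta^2)\quad\text{if }c=1.$$

Also $M_c=\mu(c)+cbr^2+O(r^4)$, and $\mu(c)>0$ unless $c=b=1$. Thus $K_c=K^0\cdot(1+O(r^2))$, where $K^0$ is the homogeneous polynomial of degree $2q$ in the table below.

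The last column is the mean of $K^0$ for the density $e^{-r^2/4}/(4\pi)$. Under this density $\theta$ and $\varphi$ are independent Gaussians, with second, fourth and sixth moments $2$, $12$ and $120$.

| Case | $K^0$ | $q$ | $\langle K^0\rangle$ |
|---|---|---|---|
| $c=b=1$ | $\theta^2+\varphi^2$ | $1$ | $4$ |
| $c=1,\ b<1$ | $\frac{(\theta^2-\varphi^2)^2}{(1-b)^2}$ | $2$ | $\frac{16}{(1-b)^2}$ |
| $c<1,\ b=1$ | $\frac{2\theta^2\varphi^2}{(1-c)^2}$ | $2$ | $\frac{8}{(1-c)^2}$ |
| $c<1,\ b<1$ | $\frac{\mu(c)\,\theta^2\varphi^2(\theta^2-\varphi^2)^2}{(1-c)^4(1-b)^4}$ | $4$ | $\frac{192\,\mu(c)}{(1-c)^4(1-b)^4}$ |

Lemma 2 and (5) now give, for $-1\le c\le1$,

$$I_n(c)=n^{-q-1}\left(\frac h{3\pi}\langle K^0\rangle+O(1/n)\right).$$

If $a<1$, both terms of (7) have the same $q$. If $a=1$, the second has a larger $q$ and is absorbed in the error. This proves (1) for the first four rows.

Positivity of $\Gamma$ is clear in the first three rows. In the fourth, $1-ab>1-a>0$ and $1+ab<1+a$ give

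$$\frac{\mu(a)}{(1-a)^4}>\frac{1+b}{(1-a)^2}>\frac{1+b}{(1+a)^2}>\frac{\mu(-a)}{(1+a)^4}.$$

So $\Gamma>0$ there as well. ∎

## 4. The case $\max(a,b)>1$

This range splits into the three regions below. In each we write

$$a^{z_1-z_2}b^{z_2}=\omega(z)f(z),\qquad \omega(z)=x^{z_1}y^{z_2}.$$

| Region | Condition | $(x,y)$ | $f(z)$ |
|---|---|---|---|
| free | $\sqrt b<a<b$ | $(a,\ b/a)$ | $1$ |
| I | $a>1,\ b\le a$ | $(a,\ 1)$ | $c^{z_2}$, where $c=b/a\le1$ |
| II | $b>1,\ a\le\sqrt b$ | $(\sqrt b,\ \sqrt b)$ | $c^{z_1-z_2}$, where $c=a/\sqrt b\le1$ |

In every region, $x+x^{-1}+y+y^{-1}$ equals the number $\rho$ of the theorem. Let $R_n$ be the random walk from $0$ whose steps $(\pm1,0)$ and $(0,\pm1)$ have probabilities $x^{\pm1}/\rho$ and $y^{\pm1}/\rho$. Then

$$N_n^0(w',z)\,\omega(z)=\rho^n\omega(w')\,\mathbb P(w'+R_n=z),$$

so the first formula in (2) gives

$$ab\,\rho^{-n}G_n=\sum_{g\in\mathcal G}\det(g)\,\omega(gw)\;\mathbb E\bigl[(f\mathbf 1_W)(gw+R_n)\bigr].\tag{8}$$

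Only the endpoint of the walk is constrained in (8).

By Hoeffding's inequality [15], a sum of $n$ bounded i.i.d. variables with positive mean lies below any fixed constant with exponentially small probability. The mean step of $R_n$ is $(x-x^{-1},\,y-y^{-1})/\rho$. So for $z=gw+R_n$, the constraint $z_1>z_2$ fails with exponentially small probability when $x>y$. The same holds for the constraint $z_2>0$ when $y>1$.

**The free region.** Here $x>y>1$ and $f=1$. Every expectation in (8) is therefore $1$, up to an exponentially small error. Since $\sum_g\det(g)\,\omega(gw)=H_0$, this proves (1).

**Regions I and II.** Put $\ell(z)=z_2$ in region I and $\ell(z)=z_1-z_2$ in region II. One constraint defining $W$ is $\ell>0$, and the other fails with exponentially small probability. Since $0\le c^{\ell}\mathbf 1_{\ell>0}\le1$, replacing $f\mathbf 1_W$ by $c^{\ell}\mathbf 1_{\ell>0}$ changes (8) by an exponentially small amount.

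The walk $L_n=\ell(R_n)$ takes the steps $\pm1$ with probability $p$ each, and otherwise stays put. In region I, $p=a/(1+a)^2<1/4$. In region II, $p=1/2$. For $m\ge1$ define

$$D_n(m)=\sum_{k\ge1}c^k\bigl(\mathbb P(m+L_n=k)-\mathbb P(-m+L_n=k)\bigr).$$

The reflection in the wall $\ell=0$ preserves $\omega$ and changes the signs of $\ell$ and $\det$. So the eight terms of (8) combine into four terms $\det(g)\,\omega(gw)\,D_n(\ell(gw))$, one for each image $gw$ with $\ell(gw)>0$. These images are

- $(u,v),\ (-u,v),\ (v,u),\ (-v,u)$ in region I;
- $(u,v),\ (-v,-u),\ (u,-v),\ (v,-u)$ in region II.

In both lists the signs $\det(g)$ are $+,-,-,+$. Hence, up to an exponentially small error,

$$ab\,\rho^{-n}G_n=\begin{cases}[u]_aD_n(v)-[v]_aD_n(u)&\text{in region I},\\[2pt] [t]_{\sqrt b}\,D_n(s)-[s]_{\sqrt b}\,D_n(t)&\text{in region II}.\end{cases}\tag{9}$$

It remains to estimate $D_n(m)$. Let $\lambda(\theta)=1-2p+2p\cos\theta$, so that $\mathbb P(L_n=k)=\frac1{2\pi}\int_{-\pi}^{\pi}\lambda^n\cos k\theta\,d\theta$. Using $\cos(k-m)\theta-\cos(k+m)\theta=2\sin k\theta\sin m\theta$ and (3) with $\gamma=0$, we obtain for $c<1$

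$$D_n(m)=\frac c\pi\int_{-\pi}^{\pi}\lambda^nA_c\,d\theta,\qquad A_c(\theta)=\frac{\sin m\theta\,\sin\theta}{P_c(\theta)}.$$

By (4), $|A_c|\le m$. Since $D_n(m)$ is a polynomial in $c$ for fixed $p$, the formula also holds at $c=1$, by dominated convergence. Near $0$,

$$A_1=m+O(\theta^2),\qquad A_c=\frac{m\theta^2}{(1-c)^2}+O(\theta^4)\quad(-1\le c<1).$$

In region I, Lemma 2 applies directly on $[-\pi,\pi]$. In region II we have $\lambda=\cos\theta$, and translating half of the circle by $\pi$ gives

$$D_n(m)=\frac c\pi\int_{-\pi/2}^{\pi/2}\lambda^n\bigl(A_c+(-1)^{n+m+1}A_{-c}\bigr)\,d\theta .$$

Lemma 2 applies to each term. For $m=s$ and $m=t$, the sign $(-1)^{n+m+1}$ equals $\varepsilon$.

The Gaussian integrals needed are $\int e^{-p\theta^2}d\theta=\sqrt{\pi/p}$ and $\int\theta^2e^{-p\theta^2}d\theta=\frac12\sqrt\pi\,p^{-3/2}$. For the values of $m$ in (9), we conclude that $D_n(m)=n^{-\alpha}\bigl(m\delta+O(1/n)\bigr)$, where

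$$\alpha=\frac12,\quad\delta=\frac1{\sqrt{\pi p}}\qquad\text{if }c=1,$$

$$\alpha=\frac32,\quad\delta=\frac{c}{2\sqrt\pi\,p^{3/2}}\left(\frac1{(1-c)^2}+\frac{\varepsilon\,\mathbf 1_{p=1/2}}{(1+c)^2}\right)\qquad\text{if }c<1.$$

By (9), formula (1) holds with $\Gamma=\delta H_1/(ab)$ in region I and $\Gamma=\delta H_2/(ab)$ in region II. Substituting the values of $p$ and $c$ gives the axial rows ($c=1$) and the directed rows ($c<1$).

**Positivity.** Clearly $\delta>0$. For $k>m>0$ and $\tau>0$, the ratio $\sinh k\tau/\sinh m\tau$ has logarithmic derivative $k\coth k\tau-m\coth m\tau$. This is positive, because $\tau\coth\tau$ is strictly increasing. So $[k]_x/[m]_x$ increases strictly from $k/m$ as $x$ increases from $1$. Hence $H_0,H_1,H_2>0$ in their respective regions, and $\Gamma>0$. The theorem is proved. ∎

## Appendix: the notation of [1]

In the first four rows, the identity $\kappa V^{[n]}=a^{-i}b^{-j}\Gamma$ is immediate from Appendix A of [1] and

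$$\mu(\pm a)=a^2b^2+a^2b\mp4ab+b+1.$$

The two transitional headings in that appendix (arXiv version) read $b>1$ and $a>1$. They are misprints for $b<1$ and $a<1$, the conditions in Table 1 of [1].

In the other five rows, the expressions printed in [1] factor as follows. In each case their product is $a^{-i}b^{-j}\Gamma$.

| Class | $\kappa$ | $V^{[n]}(i,j)$ |
|---|---|---|
| free | $1$ | $a^{-s}b^{-v}H_0$ |
| axial, $a=b$ | $\frac{1+a}{\sqrt{\pi a}}$ | $a^{-u}H_1$ |
| directed, $a>b$ | $\frac{(1+a)^3\sqrt a}{2\sqrt\pi(a-b)^2}$ | $a^{-i-2}b^{-j}H_1$ |
| axial, $b=a^2$ | $\frac{\sqrt2}{a^6\sqrt\pi}$ | $a^{6-t}H_2$ |
| directed, $\sqrt b>a$ | $\frac{\sqrt2}{b^2\sqrt\pi}$ | $a^{-i}b^{3/2-j}H_2\left(\frac1{(\sqrt b-a)^2}+\frac{\varepsilon}{(\sqrt b+a)^2}\right)$ |

Harmonicity of $V^{[n]}$ follows from the theorem. Decompose a walk of length $n+1$ by its first step, insert the asymptotics, and let $n\to\infty$ with fixed parity. With $V^{[n]}=0$ outside the quadrant, this gives

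$$\rho V^{[n+1]}(i,j)=aV^{[n]}(i+1,j)+\tfrac1aV^{[n]}(i-1,j)+\tfrac baV^{[n]}(i-1,j+1)+\tfrac abV^{[n]}(i+1,j-1).$$
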